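\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\CR}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\In}{\mathrm{In}}

\begin{document}

\title{Two-Unicast Wireline Networks with a Low-Rate Session:\\ Characterizing What Can Be Decided}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider directed networks with unit-capacity edges that are shared by a session of arbitrary integer rate $R$ and a unicast session of low rate $r$. We show that, if the first of these runs at its min-cut rate, then the best rate left for the other is either $0$ or at least $1/(2R+2)$. We give a necessary and sufficient graph condition for the second case, which can be tested in polynomial time. The result covers nonlinear codes, networks with cycles, and a multicast in the role of the high-rate session. It follows that the achievability of $(r,R)$ is decidable in polynomial time whenever $r\le 1/(2R+2)$. We then show that the order $1/R$ is the limit of what can be decided. In particular, general network coding reduces to the two-unicast problem with rates $(1,R)$, and both solvability and membership in the capacity region are undecidable for these rates. Earlier reductions to two-unicast needed both rates to grow.
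\end{abstract}

\section{Introduction}

A basic task in network coding is to tell, from the graph of a network, which rates it supports. For a single unicast or multicast session, the answer is given by the minimum cut \cite{FF,ACLY}. For two unicast sessions, our understanding comes from two lines of work that reach opposite conclusions.

The first line concerns sessions that both have unit rate. The acyclic networks with unit-capacity edges that support $(1,1)$ have simple graph-theoretic descriptions \cite{WS,SD,CLFF}. There are analogous characterizations for layered single-antenna Gaussian networks \cite{SA} and for layered linear deterministic networks at unit rates \cite{WKT}.

The second line concerns sessions that both have large rate. Kamath, Anantharam, Tse and Wang \cite{KATW} reduced the $k$-unicast problem to the two-unicast problem with rates $(k-1,k)$. General network coding is as hard as a problem can be: solvability is undecidable \cite{Li}, and so is the recognition of almost entropic functions \cite{Yashfe}, to which capacity regions are tied \cite{CG}.

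Neither line covers the rates $(1,R)$, where one session is small and the other is arbitrary. Here only partial results are known. Linear solvability at $(1,2)$ was characterized under an additional min-cut assumption in \cite{SFCZ}, and a sufficient connectivity condition for $(1,R)$ was given in \cite{HR}. In \cite{ZCM}, the generalized network sharing bound was shown to decide $(1,R)$ for certain classes of two-unicast-Z networks, in which the unit-rate destination knows the interfering message. This bound is not tight in general \cite{KATW,FC}. Codes that start from a routing solution and improve on it were constructed in \cite{EF}.

In this paper, we determine how large the rate $r$ of the small session may be before the achievability of $(r,R)$ becomes intractable. The answer is of order $1/R$. For $r\le 1/(2R+2)$, achievability is equivalent to a graph condition that can be tested in polynomial time. As soon as $rR$ is allowed to grow, no algorithm exists. In particular, no effective characterization of the kind known for $(1,1)$ is possible for $(1,R)$, even for two-unicast-Z networks.

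\vspace{2mm}
\noindent\textbf{Organization of the paper and main contributions:}
\vspace{1mm}

Section \ref{sec:defs} contains the model and the two theorems, and Section \ref{sec:overview} explains the ideas behind the proofs. In Section \ref{sec:converse}, we identify the networks in which a session running at its min-cut rate $C$ leaves no room for another one. We do so with two procedures that prune the edge set, and we show that each pruning step is forced on every code, linear or not.

In Section \ref{sec:ach}, we show that every other network supports $(1/(2C+2),C)$. The scheme delivers the low-rate message regardless of what the nodes do for the high-rate message. The latter then sees a linear deterministic network, whose cuts we can bound directly.

In Section \ref{sec:hard}, we prove the undecidability results. The main ingredient is a subnetwork in which the high-rate session forces a path of unit-capacity edges to act as an edge of capacity $1/K$. The same subnetwork shows that $1/(2C+2)$ cannot be replaced by anything above $1/C$. Section \ref{sec:concl} concludes the paper.

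\section{Definitions and Main Results}\label{sec:defs}

A \emph{network} $\N$ consists of a finite directed graph $G=(V,E)$, a unicast pair $s_1\ne d_1$, and a source $s_2$ with a nonempty set of destinations $D\subset V\setminus\{s_2\}$. Every edge has unit capacity. Parallel edges and directed cycles are allowed, but loops are not. The network is \emph{two-unicast} if $D=\{d_2\}$. Source $s_i$ holds a uniform message $W_i$, and the two messages are independent. Node $d_1$ must decode $W_1$, and every node of $D$ must decode $W_2$.

\begin{definition}
A \emph{code of length $n$} is a fixed finite sequence of transmissions. A transmission on an edge $(u,v)$ has a fixed number of bits, and is a function of the messages held by $u$ and of the earlier transmissions into $u$. Each edge carries at most $n$ bits in total. The \emph{capacity region} $\CR$ is the set of pairs $(R_1,R_2)$ for which there are codes with $n\to\infty$, $H(W_i)/n\to R_i$ and vanishing error probability.
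\end{definition}

An acyclic two-unicast network is \emph{solvable at $(1,R)$} if, for some finite alphabet $\Sigma$ with $|\Sigma|\ge2$, messages $W_1\in\Sigma$ and $W_2\in\Sigma^R$ can be delivered without error while each edge carries one symbol of $\Sigma$.

\begin{definition}
A \emph{cut} is a set $\Omega\subset V$ with $s_2\in\Omega$ and $D\not\subset\Omega$. We let $\partial\Omega$ be the set of edges from $\Omega$ to $\Omega^c$, and $C=\min_\Omega|\partial\Omega|$. We assume that $C\ge1$. A cut is \emph{tight} if $|\partial\Omega|=C$.
\end{definition}

For $F\subset E$ and $S\subset V$, the \emph{components of $F$ in $S$} are the connected components of the graph formed by the nodes of $S$ and the edges of $F$ with both ends in $S$, with directions ignored.

\begin{definition}
Let $\Omega$ be a cut and $F\subset E$. We let $\alpha_F(\Omega)$ be the number of components of $F$ in $\Omega^c$ that contain the head of an edge of $F\cap\partial\Omega$ but do not contain $s_1$. We let $\beta_F(\Omega)$ be the number of components of $F$ in $\Omega$ that contain the tail of an edge of $F\cap\partial\Omega$ but do not contain $d_1$.
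\end{definition}

\begin{definition}\label{def:man}
A set $A\subset E$ is \emph{forward manageable} if the tail of each of its edges can be reached from $s_1$ by a directed path in $A$, and $\alpha_A(\Omega)=0$ for every tight cut. A set $B\subset E$ is \emph{backward manageable} if $d_1$ can be reached from the head of each of its edges by a directed path in $B$, and $\beta_B(\Omega)=0$ for every tight cut. Paths of length zero are allowed. A \emph{manageable connection} is a path between $s_1$ and $d_1$, with directions ignored, that lies in $A\cap B$ for some such sets $A$ and $B$.
\end{definition}

\begin{example}
The butterfly has edges $(s_1,u)$, $(s_2,u)$, $(u,v)$, $(v,d_1)$, $(v,d_2)$, $(s_1,d_2)$ and $(s_2,d_1)$. Here $C=1$, and the tight cuts are $\{s_2,d_1\}$, $\{s_2,d_1,u\}$ and $\{s_2,d_1,u,v\}$. The edges that do not leave $s_2$ form a forward manageable set, and the edges that do not enter $d_2$ form a backward manageable set. Thus $s_1,u,v,d_1$ is a manageable connection. Now delete $(s_1,d_2)$. Then $s_1$ is isolated in the complement of $\{s_2,d_1,u\}$, so no forward manageable set contains $(u,v)$, and no manageable connection remains.
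\end{example}

We can now state our results.

\begin{theorem}\label{th:main}
For every network $\N$, the following hold.
\begin{enumerate}[A)]
\item If $\N$ has no manageable connection, then there is a constant $\kappa$ such that $R_1\le\kappa(C-R_2)$ for all $(R_1,R_2)\in\CR$.
\item If $\N$ has a manageable connection, then $\left(\frac1{2C+2},C\right)\in\CR$.
\end{enumerate}
Which case applies can be determined in polynomial time. Moreover, for every $C\ge 1$ there is an acyclic two-unicast network with min-cut $C$ and $\max\{R_1:(R_1,C)\in\CR\}=1/C$.
\end{theorem}

\begin{theorem}\label{th:dec}
Consider the problem of deciding whether $(r,R)\in\CR$, given a network, a positive integer $R$ and a positive rational $r$.
\begin{enumerate}[I.]
\item On inputs with $r\le1/(2R+2)$, the problem can be solved in polynomial time.
\item For every fixed $r$, and in particular for $r=1$, the problem is undecidable.
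\item For every computable rational-valued $f$ with $f(R)\to\infty$, the problem is undecidable on inputs with $r\le f(R)/R$.
\item It is also undecidable whether a network is solvable at $(1,R)$.
\end{enumerate}
Parts II--IV hold for acyclic two-unicast networks, and they remain true if $d_1$ is given $W_2$.
\end{theorem}

\section{Proof overview}\label{sec:overview}

When $R_2=C$, every tight cut is full. If an edge of such a cut depends on $W_1$, the dependence has to be removed on the far side of the cut, by nodes that hear about $W_1$ in another way. The set $A$ should be thought of as the edges that may depend on $W_1$, and $\alpha_A(\Omega)=0$ says that this second contact is available. Likewise, the contents of a full cut look like noise to $d_1$ unless it hears about them from the near side of the cut. The set $B$ consists of the edges that can be of use to $d_1$.

For two single paths, the observation that one point of interference cannot be undone, while two can be made to cancel, is the basis of the notion of manageable interference of Shomorony and Avestimehr \cite{SA} (see also \cite{WKT}), whose term we borrow. Definition \ref{def:man} imposes such a requirement on all tight cuts of a flow of any size.

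For case (A), we shrink $A$ and $B$ until they are manageable. A violated condition exhibits a set of nodes whose input is nearly independent of the input of the nodes around it. Communication between two parties cannot increase their dependence conditioned on what was communicated \cite{Maurer,AC}. We use this fact three times: to show that edges outside $A$ are determined by $W_2$, to show that the signals feeding $B$ are noise, and to conclude that $d_1$ learns nothing.

For case (B), each node touched by $A$ keeps a shifted copy of a bit of $W_1$, and the edges of $B$ carry a flow modulo $2$ whose value is that bit. All remaining choices are left to the second session. Across a cut $\Omega$, this arrangement costs the second session at most $\alpha_A(\Omega)+\beta_B(\Omega)$ bits. Tight cuts lose nothing, and the other cuts can afford the loss if $R_1$ is small.

For Theorem \ref{th:dec}, we let a path from $s_1$ cross $K$ paths of the second session that share a single spare edge. Whatever is sent along the path displaces the same amount of traffic from each of the $K$ paths, so its rate is at most $1/K$. This lets us build a scaled-down copy of an arbitrary network coding instance inside a session of unit rate.

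\section{Networks with no room for the low-rate session}\label{sec:converse}

In this section, we give the algorithm of Theorem \ref{th:main} and prove case (A).

\subsection{Two pruning procedures}

\emph{Forward pruning} starts with the set $A$ of all edges whose tails can be reached from $s_1$. While there are a tight cut $\Omega$ and a component $U$ counted by $\alpha_A(\Omega)$, it removes from $A$ the edges of $\partial\Omega$ with head in $U$. It then removes the edges whose tails can no longer be reached from $s_1$ within $A$.

\emph{Backward pruning} starts with the set $B$ of all edges whose heads can reach $d_1$. While there are a tight cut $\Omega$ and a component $U$ counted by $\beta_B(\Omega)$, it removes from $B$ the edges of $\partial\Omega$ with tail in $U$. It then removes the edges whose heads can no longer reach $d_1$ within $B$.

Each procedure stops after at most $|E|$ steps. The resulting sets $A^*$ and $B^*$ are forward and backward manageable, respectively.

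Each step takes polynomial time. To see this, suppose that $(u,v)\in A\cap\partial\Omega$ has its head in a component counted by $\alpha_A(\Omega)$, with $\Omega$ tight, and pick $d\in D\setminus\Omega$. The tight cuts that exclude $v$ and $d$ are closed under union, and the largest one, $\Omega'$, is found by one max-flow computation. We have $(u,v)\in\partial\Omega'$, and the component of $v$ can only shrink when $\Omega$ is replaced by $\Omega'$. Hence $\alpha_A(\Omega')>0$, and it is enough to test one cut for each pair $(v,d)$. In the same way, backward pruning only needs to test, for each pair $(u,d)$, the smallest tight cut that contains $u$ and excludes $d$.

\subsection{Converse for case (A)}

We will use the following form of a standard inequality on interactive communication \cite{Maurer,AC}. Its proof is in Appendix \ref{app:inter}.

\begin{lemma}\label{lem:inter}
Let $P,P',Z$ and $\Pi=(\Pi_1,\dots,\Pi_m)$ be finite random variables, and let $J\subset\{1,\dots,m\}$. Write $\Pi^{i}=(\Pi_1,\dots,\Pi_i)$. Suppose that $\Pi_i$ is a function of $(P,Z,\Pi^{i-1})$ for $i\in J$, and of $(P',Z,\Pi^{i-1})$ for $i\notin J$. Then
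\[
I(P;P'|\Pi,Z)+\sum_{i\in J}I(\Pi_i;P'|\Pi^{i-1},Z)\le I(P;P'|Z).
\]
\end{lemma}

Fix a sequence of codes for $(R_1,R_2)\in\CR$. By the cut-set bound, $R_2\le C$. In this section, $a\lesssim b$ means that $a\le b+\kappa n(C-R_2)+o(n)$ for some $\kappa$ that depends only on $\N$.

Let $X_e$ be the collection of all transmissions on $e$, and let $X_F=(X_e)_{e\in F}$. We add a fictitious edge $e_0\notin E$ that enters $s_2$ and carries $X_{e_0}=W_2$. We give $e_0$ size $H(W_2)$ and every other edge size $n$, and we let $n(F)$ be the total size of $F\subset E\cup\{e_0\}$. The quantity
\[
\Delta(F)=n(F)-H(X_F|W_1)\ge0
\]
measures how far $X_F$ is from being uniform and independent of $W_1$. For disjoint $F$ and $F'$,
\begin{equation}\label{eq:chain}
\Delta(F\cup F')=\Delta(F)+n(F')-H(X_{F'}|X_F,W_1).
\end{equation}
Therefore $\Delta$ is monotone under inclusion, and
\begin{equation}\label{eq:indep}
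I(X_{F'};X_F,W_1)\le\Delta(F\cup F').
\end{equation}
Induction on time gives the following property of every cut $\Omega$.
\begin{enumerate}[(P)]
\item Each transmission by a node of $\Omega^c$ is a function of $W_1$ and of the earlier transmissions on $\partial\Omega$.
\end{enumerate}
In particular, $W_2$ can be decoded from $(X_{\partial\Omega},W_1)$. By Fano's inequality,
\begin{equation}\label{eq:tight}
\Delta(\partial\Omega)\lesssim0\quad\text{for every tight cut }\Omega.
\end{equation}

Our first claim says that the edges discarded by forward pruning are determined by $W_2$.

\begin{claim}\label{cl:A}
$H(X_e|W_2)\lesssim0$ for all $e\in E\setminus A^*$.
\end{claim}

\begin{IEEEproof}
We show that the statement holds for the current set $A$ throughout the procedure. Initially, the edges outside $A$ carry functions of $W_2$.

Consider a step with cut $\Omega$ and component $U$. Let $M$ be the set of all edges of $\partial\Omega$ with head in $U$, and set $P=X_M$ and $P'=(X_{\partial\Omega\setminus M},W_1)$. Let $\Pi$ list, in order of time, the transmissions in either direction between $U$ and $\Omega^c\setminus U$, followed by the estimate $\hat W_2$ of a destination in $D\setminus\Omega$. Neither source is in $U$, and $s_2\notin\Omega^c$. So the nodes of $U$ compute their contributions to $\Pi$ from $P$ and the past of $\Pi$, and the nodes of $\Omega^c\setminus U$ compute theirs from $P'$ and the past of $\Pi$. Then
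\begin{align*}
H(X_M|W_2)&\le H(\Pi|W_2)+I(P;P'|\Pi)+H(P|P',\Pi)\\
&\stackrel{(i)}{\le}H(\Pi|W_2)+\Delta(\partial\Omega)+H(W_2|\hat W_2)\stackrel{(ii)}{\lesssim}0.
\end{align*}
Here $(i)$ follows from Lemma \ref{lem:inter}, from (\ref{eq:indep}), and from the fact that $P$ is a function of the two messages. For $(ii)$, we notice that no edge between $U$ and $\Omega^c\setminus U$ is in $A$, since $U$ is a component. We can therefore apply the induction hypothesis to these edges, Fano's inequality to $\hat W_2$, and (\ref{eq:tight}).

It remains to treat the edges removed in the second half of the step. Let $S$ be the set of nodes that cannot be reached from $s_1$ within $A\setminus M$. Every edge that enters $S$ from outside lies in $(E\setminus A)\cup M$. All transmissions by nodes of $S$ are functions of $W_2$ and the signals on these edges, which completes the induction.
\end{IEEEproof}

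For a set $B$ that occurs in backward pruning, let $V(B)$ be the set of nodes that can reach $d_1$ within $B$. Both ends of every edge of $B$ are in $V(B)$. Let $F(B)$ be the set of edges of $(E\cup\{e_0\})\setminus B$ with head in $V(B)$. The next claim says that these edges carry noise.

\begin{claim}\label{cl:B}
$\Delta(F(B^*))\lesssim0$.
\end{claim}

\begin{IEEEproof}
Initially $F(B)\subset\{e_0\}$, so $\Delta(F(B))=0$. Consider a step from $B$ to $B'$, with cut $\Omega$ and component $U$, and notice that $U\subset V(B)$. Let $M$ be the set of edges of $B\cap\partial\Omega$ with tail in $U$. Write $F=F(B)$, and let $F_U$ be the set of edges of $F$ with head in $U$.

Since $U$ is a component of $B$ in $\Omega$, the edges of $B$ that leave $U$ are exactly those of $M$, and the edges of $B$ that enter $U$ have their tails in $\Omega^c$. As $d_1\notin U$, we obtain $V(B')\subset V(B)\setminus U$. An edge of $B\setminus M$ with head in $V(B')$ stays in $B'$. Hence
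\begin{equation}\label{eq:front}
F(B')\subset(F\setminus F_U)\cup M.
\end{equation}

Let $P=X_{F_U}$ and $P'=X_{F\setminus F_U}$. Let $\Pi$ list, in order of time, the transmissions on the edges of $B$ between $U$ and $V(B)\setminus U$, and let $J$ index those on $M$. Every edge into a node of $V(B)$ is in $B\cup F$, so Lemma \ref{lem:inter} applies with $Z=W_1$. Let $\Theta_i$ be the collection of transmissions on $\partial\Omega$ that precede $\Pi_i$. Then
\begin{align*}
H(X_M|P',W_1)&\ge\sum_{i\in J}H(\Pi_i|\Pi^{i-1},P',W_1)
\stackrel{(i)}{\ge}\sum_{i\in J}H(\Pi_i|\Pi^{i-1},W_1)-\Delta(F)\\
&\stackrel{(ii)}{\ge}\sum_{i\in J}H(\Pi_i|\Theta_i,W_1)-\Delta(F)
\stackrel{(iii)}{\ge}n|M|-\Delta(\partial\Omega)-\Delta(F).
\end{align*}
Step $(i)$ follows from Lemma \ref{lem:inter} and (\ref{eq:indep}). Step $(ii)$ holds because each entry of $\Pi^{i-1}$ is sent on $\partial\Omega$ or by a node of $\Omega^c$, so that, by (P), $\Pi^{i-1}$ is a function of $(\Theta_i,W_1)$. For $(iii)$, we expand $H(X_{\partial\Omega}|W_1)$ by the chain rule in order of time, and notice that the transmissions outside $M$ contribute at most $n|\partial\Omega\setminus M|$.

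By (\ref{eq:chain}) and (\ref{eq:front}), we get $\Delta(F(B'))\le2\Delta(F)+\Delta(\partial\Omega)$. The claim follows from (\ref{eq:tight}) by induction.
\end{IEEEproof}

Now suppose that $A^*\cap B^*$ contains no undirected path between $s_1$ and $d_1$, as must happen in case (A). Let $V_1$ be the set of nodes of $V(B^*)$ that are joined to $s_1$ by an undirected path in $A^*\cap B^*$, and let $V_2=V(B^*)\setminus V_1$. Then $d_1\in V_2$ and $s_1\notin V_2$. Let $F_j$ be the set of edges of $F(B^*)$ with head in $V_j$, and set $P=(W_1,X_{F_1})$ and $P'=X_{F_2}$. Let $\Pi$ list the transmissions on the edges of $B^*$ between $V_1$ and $V_2$. None of these edges is in $A^*$. We have
\begin{align*}
nR_1&\stackrel{(i)}{\lesssim}I(W_1;\Pi)+I(W_1;P'|\Pi)
\stackrel{(ii)}{\le}H(\Pi|W_2)+I(P;P')\stackrel{(iii)}{\lesssim}0.
\end{align*}
Here $(i)$ is Fano's inequality, since everything that $d_1$ sees is a function of $(P',\Pi)$. Step $(ii)$ follows from the independence of the messages and from Lemma \ref{lem:inter}. Step $(iii)$ follows from Claims \ref{cl:A} and \ref{cl:B} and from (\ref{eq:indep}). Dividing by $n$, we obtain $R_1\le\kappa(C-R_2)$, which proves case (A).

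\section{Networks with room for the low-rate session}\label{sec:ach}

In this section, we prove case (B). All arithmetic on signals is over $\mathbb F_2$. We rely on the following theorem of Avestimehr, Diggavi and Tse \cite{ADT}.

\begin{lemma}[\cite{ADT}]\label{lem:adt}
Suppose that, in each round, every node chooses a binary input vector and then observes an output that is a fixed linear function of the inputs of that round. The input of a node may depend on its earlier outputs and, for $s_2$, on $W_2$. Let $H_\Omega$ be the matrix that maps the inputs in $\Omega$ to the outputs in $\Omega^c$. Then $W_2$ can be sent to all nodes of $D$, with vanishing error probability, at any rate below $\min_\Omega\operatorname{rank}H_\Omega$ bits per round, where the minimum is over all cuts.
\end{lemma}

\subsection{One round of the scheme}

Fix manageable sets $A$ and $B$ and a simple undirected path between $s_1$ and $d_1$ in $A\cap B$. Let $q_e=1$ on the edges of this path and $q_e=0$ elsewhere. Choose a directed tree in $A$, oriented away from $s_1$, that spans all nodes touched by $A$. Also choose a directed tree in $B$, oriented towards $d_1$, that spans all nodes touched by $B$. We call the edges of the second tree \emph{exit edges}.

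In one round, $s_1$ holds a fresh bit $x$, and every edge carries $t=2C+2$ bits. An edge of $A$ reserves one of them, $a_e$. An edge of $B$ reserves a separate one, $b_e$. The remaining bits are \emph{plain}: they are inputs of the tail and outputs of the head.

\emph{Edges of $A$.} The tail of each $e\in A$ has an input bit $\lambda_e$. We set $p_{s_1}=x$, and every other node $v$ touched by $A$ lets $p_v$ be the reserved bit on its incoming tree edge. An edge $e=(u,v)\in A$ carries
\[
a_e=p_u+\lambda_e .
\]
These bits can be sent in order of increasing depth of the tail. We have $p_v=x+g_v$, where $g_v$ is the sum of the inputs $\lambda$ along the tree path from $s_1$ to $v$. The head of $e$ forms the output
\begin{equation}\label{eq:outA}
a_e+p_v=g_u+\lambda_e+g_v .
\end{equation}

\emph{Edges of $B$.} The tail of each non-exit edge $e=(u,v)\in B$ has an input bit $\mu_e$, and sends
\[
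b_e=\mu_e+q_ep_u .
\]
Terms with $q_e=0$ are omitted, and $p_u,p_v$ are defined whenever $q_e=1$. The \emph{parity} of a node is the sum of $b_e$ over all incident edges of $B$. In order of decreasing depth in the second tree, each node other than $d_1$ sets the bit on its exit edge so that its parity is $0$, except that $s_1$ makes its parity $x$. The parities of all nodes add up to $0$. Hence the parity of $d_1$ is $x$, and $d_1$ decodes $x$ for every choice of the inputs.

The head of each $e=(u,v)\in B$ forms the output
\begin{equation}\label{eq:outB}
b_e+q_ep_v=(b_e+q_ex)+q_eg_v .
\end{equation}
The vector $(b_e+q_ex)_{e\in B}$ has parity $0$ at every node, and it equals $\mu_e+q_eg_u$ on each non-exit edge. These conditions determine it, so it does not depend on $x$.

Thus all outputs are linear functions of the inputs alone, and the second session is in the setting of Lemma \ref{lem:adt}.

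\subsection{The cuts seen by the second session}

\begin{claim}\label{cl:rank}
For every cut $\Omega$, $\operatorname{rank}H_\Omega\ge t|\partial\Omega|-\alpha_A(\Omega)-\beta_B(\Omega)$.
\end{claim}

\begin{IEEEproof}
The plain outputs depend only on the plain inputs, and the outputs (\ref{eq:outA}) depend only on $\lambda$. So $H_\Omega$ is block triangular, and its rank is at least the sum of the ranks of three diagonal blocks. The plain block has rank $t|\partial\Omega|-|A\cap\partial\Omega|-|B\cap\partial\Omega|$.

\emph{The block from $\lambda$ to (\ref{eq:outA}).} Consider the space of inputs $\lambda$ that are supported on $A\cap\partial\Omega$ and make all outputs (\ref{eq:outA}) in $\Omega^c$ vanish. For such an input, $g$ is constant on each component of $A$ in $\Omega^c$, and it is zero on the component containing $s_1$, if there is one. Suppose that $g$ is also zero on the components counted by $\alpha_A(\Omega)$. Then $g$ vanishes at the head of every edge of $A\cap\partial\Omega$. It does not change along any other tree edge, so it vanishes everywhere, and (\ref{eq:outA}) gives $\lambda=0$. The space therefore has dimension at most $\alpha_A(\Omega)$, and the block has rank at least $|A\cap\partial\Omega|-\alpha_A(\Omega)$.

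\emph{The block from $\mu$ to (\ref{eq:outB}).} Set $x=0$ and $\lambda=0$, so that the outputs (\ref{eq:outB}) are the bits $b_e$. The inputs in $\Omega$ can produce any vector $b$ that has parity $0$ at all nodes other than $d_1$ and vanishes on the non-exit edges with tail in $\Omega^c$.

We prescribe $b$ on $B\cap\partial\Omega$ and try to extend it to such a vector. The parity conditions in $\Omega^c$, taken in order of decreasing depth, determine the bits on the exit edges with tail in $\Omega^c$ as linear functions of the prescribed bits. It remains to choose the bits inside each component of $B$ in $\Omega$. Using a spanning tree of the component, we can give parity $0$ to all of its nodes but a chosen one. In the component containing $d_1$, we choose $d_1$, and nothing more is needed. In any other component, the last node imposes one linear condition on the prescribed bits. This condition is empty unless the component is touched by $B$. In that case the component has a directed path to $d_1$ in $B$, which must leave it through $\partial\Omega$, so it is counted by $\beta_B(\Omega)$.

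The prescribed bits are among the outputs in $\Omega^c$. Hence the block has rank at least $|B\cap\partial\Omega|-\beta_B(\Omega)$.
\end{IEEEproof}

If $\Omega$ is tight, Claim \ref{cl:rank} gives $\operatorname{rank}H_\Omega\ge tC$. Otherwise, we use $\alpha_A(\Omega),\beta_B(\Omega)\le|\partial\Omega|$ to obtain
\[
\operatorname{rank}H_\Omega\ge(t-2)|\partial\Omega|\ge2C(C+1)=tC .
\]
By Lemma \ref{lem:adt}, the second session can approach $tC$ bits per round, while the first delivers one bit per round. A round uses $t$ bits on each edge, so $(1/t,C)\in\CR$. This proves case (B).

It also shows that, in case (B), $A^*\cap B^*$ joins $s_1$ to $d_1$, since otherwise the bound of Section \ref{sec:converse} would apply. Hence the two cases are distinguished by running the pruning procedures and testing connectivity. The last statement of Theorem \ref{th:main} is proved in Section \ref{sec:finish}.

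\section{Undecidability at larger rates}\label{sec:hard}

A general network coding \emph{instance} $\I$ consists of an acyclic graph with source nodes $\sigma_1,\dots,\sigma_k$ and demands $(\tau_j,i_j)$, $j=1,\dots,m$. The $j$th demand asks node $\tau_j$ to recover message $i_j$. We represent message $i$ by an \emph{input edge} $\iota_i$ into $\sigma_i$, and we let $\bar E$ be the set of all edges, including the input edges. We assume that $\iota_i$ is the only edge into $\sigma_i$, and that the set $\In(v)$ of edges into $v$ is nonempty for every node $v$. For solvability this is no loss of generality: we can give each message a new source node and delete the nodes that no source reaches, and a demand at such a node makes the instance trivially unsolvable.

The \emph{constraints} of $\I$ are the pairs $(e,v)$ where $e$ is an edge with tail $v$, together with the pairs $(\iota_{i_j},\tau_j)$.

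\begin{definition}
A \emph{partial solution} over a finite alphabet $\Gamma$, $|\Gamma|\ge2$, is a nonempty set $\T\subset\Gamma^{\bar E}$ on which, for every constraint $(e,v)$, coordinate $e$ is a function of the coordinates $\In(v)$. The instance is \emph{solvable} if some partial solution has $|\T|=|\Gamma|^k$. It is \emph{almost solvable} if the supremum of $\log|\T|/\log|\Gamma|$ over partial solutions is $k$.
\end{definition}

A word of $\T$ is determined by its input coordinates, so $|\T|\le|\Gamma|^k$, and solvability has its usual meaning. It is undecidable by a theorem of Li \cite{Li}.

A set function is \emph{almost entropic} if it is a limit of joint entropy functions of finite random variables. These functions form a closed convex cone \cite{ZY}. In particular, conditional entropy functions are almost entropic, being averages of entropy functions. We write $h(S|T)=h(S\cup T)-h(T)$. The next two lemmas are proved in Appendices \ref{app:ent} and \ref{app:mat}. The second rests on the theorem of Yashfe \cite{Yashfe} that no algorithm decides whether the rank function of a finite matroid is almost entropic.

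\begin{lemma}\label{lem:ent}
$\I$ is almost solvable if and only if there is an almost entropic $h$ on $\bar E$ with $h(e)\le1$ for all $e$, $h(\iota_1,\dots,\iota_k)=k$, and $h(e|\In(v))=0$ for every constraint $(e,v)$.
\end{lemma}

\begin{lemma}\label{lem:mat}
It is undecidable whether an instance is almost solvable.
\end{lemma}

The main result of this section is the following reduction.

\begin{lemma}\label{lem:red}
Given $\I$ and an integer $K\ge1$, let $R=K|\bar E|+m$. One can construct an acyclic two-unicast network $\N_K$ with $C=R$ such that
\begin{enumerate}[(a)]
\item $(k/K,R)$ is in the capacity region of $\N_K$ if and only if $\I$ is almost solvable;
\item for $K=k$, the network is solvable at $(1,R)$ if and only if $\I$ is solvable.
\end{enumerate}
Both statements remain true if $d_1$ is given $W_2$.
\end{lemma}

\subsection{The network}

We start with the nodes of $\I$ and four new nodes $s_1,d_1,s_2,d_2$, and we regard $s_1$ as the tail of every input edge.

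Each $e=(u,v)\in\bar E$ is replaced by its own \emph{throttle}. A throttle has new nodes $p$, $g$ and $a_l,b_l,c_l$ for $l=1,\dots,K$. It has $K$ parallel edges from $s_2$ to $p$, one \emph{bypass} edge $p\to g$, and the edges
\begin{gather*}
p\to a_l\to b_l\to c_l\to d_2,\qquad g\to c_l\qquad(1\le l\le K),\\
u\to a_1,\qquad b_l\to a_{l+1}\quad(1\le l<K),\qquad b_K\to v .
\end{gather*}

Each demand $j$ gets a \emph{checker}, which is a butterfly test of the kind used in \cite{KATW}. It has new nodes $a_j',b_j',c_j'$ and the edges
\[
s_2\to a_j'\to b_j'\to c_j'\to d_2,\qquad \tau_j\to c_j' .
\]
If $j_1,\dots,j_w$ are the demands for message $i$, we join their checkers into the $i$th \emph{line} by the edges
\[
\sigma_i\to a'_{j_1},\quad b'_{j_1}\to a'_{j_2},\quad\dots,\quad b'_{j_w}\to d_1 .
\]
If there is no such demand, the line is the edge $\sigma_i\to d_1$. Finally, we add $k$ parallel edges from $s_2$ to $d_1$.

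The network is acyclic. Node $d_2$ has $R$ incoming edges and is reached by $R$ edge-disjoint paths from $s_2$, so $C=R$.

\subsection{Achievability for Lemma \ref{lem:red}}

Let $\T$ be a partial solution, and view $\Gamma$ as a cyclic group. We give a zero-error code in which every edge carries a word of $\Gamma^K$, $W_1$ is an element $z\in\T$, and $W_2$ consists of $R$ words. Source $s_2$ sends $K$ of its words to each throttle and one to each checker.

The throttle of $e=(u,v)$ moves the symbol $z_e$ from $u$ to $v$ as follows. Node $p$ sends its $l$th word to $a_l$, and it sends the first coordinates of all $K$ words over the bypass. Node $a_l$ overwrites the first coordinate of its word with $z_e$. Node $b_l$ passes $z_e$ on and sends the word to $c_l$, which restores the first coordinate with the help of $g$. In this way, the nodes of $\I$ can compute all the symbols that their constraints require.

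The $i$th line starts with the symbol $z_{\iota_i}$. In each of its checkers, $a_j'$ adds the line symbol to the first coordinate of its word, and $b_j'$ uses the result as the new line symbol. Node $c_j'$ receives the word from $b_j'$ and subtracts $z_{\iota_i}$, which it gets from $\tau_j$. Thus $d_2$ receives each word shifted by the first coordinates of the earlier words on the line, and it recovers the words one after another. Node $d_1$ receives $z_{\iota_i}$ plus a sum of first coordinates, which $s_2$ sends to it directly. So $d_1$ recovers all input coordinates of $z$, and hence $z$.

By repeating this code, we achieve the rates $\big(\log|\T|/(K\log|\Gamma|),R\big)$. This proves the ``if'' part of (a). For that of (b), we take $\Sigma=\Gamma^k$.

\subsection{Converse for Lemma \ref{lem:red}}

Consider a sequence of codes for $(R_1,R)$. Here $a\lesssim b$ means $a\le b+o(n)$. Since the network is acyclic, the signal on an edge is a function of the message and the incoming signals at its tail. Let $O$ be the collection of the $R$ signals into $d_2$. As $H(O)\le nR$ and $W_2$ is decoded from $O$, Fano's inequality gives
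\begin{equation}\label{eq:O}
nR\lesssim H(O|W_1),\qquad H(O|W_2)\lesssim0 .
\end{equation}
In particular, any $K$ of these signals have joint entropy at least $nK-o(n)$.

\emph{Throttles.} In the throttle of $e$, let $Y_0$ be the signal on the bypass, $Y_l$ the signal on $(a_l,b_l)$, and $O_l$ the signal on $(c_l,d_2)$. We define $Z_e=Y_K$. Then
\begin{align*}
nK&\ge\sum_{l=1}^KH(Y_l|Y_0)\stackrel{(i)}{=}\sum_{l=1}^K\big[H(O_l|Y_0)+H(Y_l|O_l,Y_0)\big]\\
&\stackrel{(ii)}{\ge}H(O_1,\dots,O_K)-H(Y_0)+\sum_{l=1}^KH(Y_l|O_l,W_2)\\
&\stackrel{(iii)}{\ge}nK-n+\sum_{l=1}^KH(Y_l|W_2)-o(n),
\end{align*}
where $(i)$ holds because $O_l$ is a function of $(Y_l,Y_0)$, $(ii)$ holds because $Y_0$ is a function of $W_2$, and $(iii)$ follows from (\ref{eq:O}). For every $l\ge1$, $Z_e$ is a function of $(Y_l,W_2)$. Therefore
\begin{equation}\label{eq:thr}
H(Z_e|W_2)\lesssim n/K .
\end{equation}
Moreover, if $e$ is not an input edge and has tail $v$, then $Z_e$ is a function of $(Z_{\In(v)},W_2)$.

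\emph{Lines.} Let $L_i$ be the signal that the $i$th line delivers to $d_1$. It is a function of $(Z_{\iota_i},W_2)$. Whether or not $d_1$ is given $W_2$, its estimate is a function of $(L_1,\dots,L_k,W_2)$. Hence
\begin{equation}\label{eq:line}
nR_1\lesssim H(L_1,\dots,L_k|W_2)\le H(Z_{\iota_1},\dots,Z_{\iota_k}|W_2)\lesssim nk/K .
\end{equation}
From now on, let $R_1=k/K$. Each $H(L_i|W_2)$ is at most $n/K+o(n)$ by (\ref{eq:thr}), so (\ref{eq:line}) forces it to be $n/K+o(n)$. Consequently,
\begin{equation}\label{eq:ZL}
H(Z_{\iota_i}|L_i,W_2)=H(Z_{\iota_i}|W_2)-H(L_i|W_2)\lesssim0 .
\end{equation}

\emph{Checkers.} Let $Y_j'$, $S_j$ and $O_j'$ be the signals on $(a_j',b_j')$, $(\tau_j,c_j')$ and $(c_j',d_2)$. Let $T$ be the collection of the $R-m$ signals that $s_2$ sends to the throttles. No path leads from a checker to a throttle or to a node of $\I$. So all throttle signals and all $S_j$ are functions of $(W_1,T)$, and, by (\ref{eq:O}),
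\[
H(O_1',\dots,O_m'|W_1,T)=H(O|W_1,T)\ge H(O|W_1)-H(T)\ge nm-o(n).
\]
It follows that $H(O_j'|S_j)\ge H(O_j'|W_1,T)\ge n-o(n)$ for each $j$. Since $O_j'$ is a function of $(Y_j',S_j)$,
\[
H(Y_j'|O_j',S_j)=H(Y_j'|S_j)-H(O_j'|S_j)\lesssim0,
\]
and (\ref{eq:O}) then yields $H(Y_j'|S_j,W_2)\lesssim0$. Now $S_j$ is a function of $Z_{\In(\tau_j)}$, and $L_{i_j}$ is a function of $(Y_j',W_2)$. Together with (\ref{eq:ZL}), this gives
\begin{equation}\label{eq:dem}
H(Z_{\iota_{i_j}}|Z_{\In(\tau_j)},W_2)\lesssim0 .
\end{equation}

Let $h$ be a limit point of the functions $F\mapsto\frac KnH(Z_F|W_2)$ on subsets of $\bar E$. It is almost entropic, and we have shown that it satisfies all conditions of Lemma \ref{lem:ent}. This proves (a).

For (b), let $K=k$ and consider a solution over $\Sigma$. The inequalities above hold with $n=\log|\Sigma|$ and without error terms. So, for every fixed value of $W_2$, the words $(Z_e)_{e\in\bar E}$ obtained as $W_1$ varies satisfy all constraints, and there are $|\Sigma|$ of them. We need a value of $W_2$ for which every $Z_e$ takes few values.

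For each throttle, consider the map $(Y_0,Y_1,\dots,Y_k)\mapsto(O_1,\dots,O_k)$ from $\Sigma^{k+1}$ to $\Sigma^k$ given by the local encoding functions. Choose a point $o\in\Sigma^k$ with at most $|\Sigma|$ preimages. The decoder of $d_2$ is a bijection of $\Sigma^R$, so there is one value of $W_2$ for which every throttle outputs its chosen point, whatever $W_1$ is. Fix this value. In a given throttle, $Y_0$ is now constant. Let $\mathcal Y_l$ be the set of values taken by $Y_l$ as $W_1$ varies. Since $O_l$ depends only on $(Y_0,Y_l)$, all of $\{Y_0\}\times\mathcal Y_1\times\dots\times\mathcal Y_k$ is mapped to $o$. Since $Y_k$ is now a function of each $Y_l$, we get
\[
|\mathcal Y_k|^k\le\prod_{l=1}^k|\mathcal Y_l|\le|\Sigma| .
\]
Thus every $Z_e$ takes at most $\gamma=\lfloor|\Sigma|^{1/k}\rfloor$ values. The $|\Sigma|$ words are determined by their $k$ input coordinates, so $|\Sigma|=\gamma^k$ and $\gamma\ge2$. After relabeling the values, they form a solution of $\I$. This completes the proof of Lemma \ref{lem:red}.

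\subsection{Completing the proofs of the theorems}\label{sec:finish}

For the last statement of Theorem \ref{th:main}, let $\I$ consist of one source node and no demands. Then $\N_K$ has $C=K$ and supports $(1/K,K)$. By (\ref{eq:line}), no larger $R_1$ is possible when $R_2=K$.

We turn to Theorem \ref{th:dec}. In part I, the answer is negative if $R>C$ or if there is no directed path from $s_1$ to $d_1$. If there is such a path and $R<C$, then $r+R/C\le1$, and time-sharing between $(1,0)$ and $(0,C)$ suffices. If $R=C$, the answer is given by Theorem \ref{th:main}.

For part II, take any instance $\I$. By Lemma \ref{lem:ent}, adding isolated sources without demands does not affect almost solvability, so we may assume that $K=k/r$ is an integer. The statement then follows from Lemmas \ref{lem:mat} and \ref{lem:red}(a).

For part III, the rates of $\N_K$ satisfy $rR=\frac kK(K|\bar E|+m)\le k(|\bar E|+m)$, while $R\to\infty$ as $K\to\infty$. So we can search for a $K$ with $rR\le f(R)$ and apply the same two lemmas.

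Part IV follows from Lemma \ref{lem:red}(b) and the undecidability of solvability \cite{Li}.

\section{Conclusion}\label{sec:concl}

We studied two-session networks in which only one of the rates is large. Whether a session at its min-cut rate $C$ leaves any room for another is a property of the graph that can be tested efficiently. When there is room, there is enough for rate $1/(2C+2)$. Whether there is room for rate $1$ cannot be decided, because a large session is able to subdivide unit-capacity edges, and a unit-rate session can then contain an arbitrary network coding problem.

Two questions remain. We have located the smallest positive rate that can be left over between $1/(2C+2)$ and $1/C$, but we do not know its exact value. Also, $R$ grows with the instance in our reduction, so our results do not determine the complexity of a fixed rate pair such as $(1,2)$.

\appendices

\section{Proof of Lemma \ref{lem:inter}}\label{app:inter}

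For $i\in J$, $\Pi_i$ is a function of $(P,Z,\Pi^{i-1})$, so
\[
I(P;P'|\Pi^{i-1},Z)=I(P,\Pi_i;P'|\Pi^{i-1},Z)=I(\Pi_i;P'|\Pi^{i-1},Z)+I(P;P'|\Pi^{i},Z).
\]
For $i\notin J$, the same identity with $P$ and $P'$ exchanged gives $I(P;P'|\Pi^{i-1},Z)\ge I(P;P'|\Pi^i,Z)$. Summing over $i$ proves the lemma.

\section{Proof of Lemma \ref{lem:ent}}\label{app:ent}

Suppose that $\I$ is almost solvable. Take partial solutions with $\log|\T|/\log|\Gamma|\to k$, draw a uniform word from each, and divide the entropy function of its coordinates by $\log|\Gamma|$. Any limit point has the required properties.

Conversely, given $h$ and $\epsilon>0$, choose random variables $(Z_e)_{e\in\bar E}$ with rational probabilities whose joint entropies are all within $\epsilon$ of $h$. For a large multiple $\ell$ of the common denominator, consider the families $(z_e)_{e\in\bar E}$ of length-$\ell$ sequences whose joint type is the distribution of $(Z_e)$. There are at least $2^{\ell(k-\epsilon)-o(\ell)}$ such families.

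Each $z_e$ lies in a type class of size at most $2^{\ell(1+\epsilon)}$. For a constraint $(e,v)$, at most $2^{\ell H(Z_e|Z_{\In(v)})}\le2^{2\epsilon\ell}$ sequences have the correct joint type with $z_{\In(v)}$. Record the position of $z_e$ among them, and let $\eta$ be the list of these positions over all $c$ constraints. Assign to edge $e$ the symbol consisting of $\eta$ and the position of $z_e$ in its type class.

Since $\In(v)$ is nonempty, the symbols on $\In(v)$ reveal $\eta$ and $z_{\In(v)}$, and hence the symbol on $e$. Distinct families give distinct words. We obtain a partial solution with $\log|\T|\ge\ell(k-\epsilon)-o(\ell)$ and $\log|\Gamma|\le\ell(1+\epsilon+2c\epsilon)+O(1)$. It remains to let $\ell\to\infty$ and then $\epsilon\to0$.

\section{Proof of Lemma \ref{lem:mat}}\label{app:mat}

We adapt the encoding of matroids due to El Rouayheb, Sprintson and Georghiades \cite{ESG}. Let $\rho$ be the rank function of a matroid of rank $d\ge1$ on $\{1,\dots,N\}$. The instance has $k=d+N$ messages $x_1,\dots,x_d,y_1,\dots,y_N$. For each element $a$, a node with edges from the sources of $x_1,\dots,x_d$ and $y_a$ has a single outgoing edge $w_a$, whose head is a new node $\nu_a$. There are two kinds of demands.
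\begin{itemize}
\item For each basis $S$, a node with edges from $\nu_a$ and from the source of $y_a$, for all $a\in S$, demands $x_1,\dots,x_d$.
\item For each circuit $Q$ and each $a\in Q$, a node with edges from $\nu_b$, $b\in Q$, and from the sources of $y_b$, $b\in Q\setminus\{a\}$, demands $y_a$.
\end{itemize}
We show that a function $h$ as in Lemma \ref{lem:ent} exists if and only if $\rho$ is almost entropic. The lemma then follows from \cite{Yashfe}.

Suppose that $h$ exists. We identify messages with their input edges, and notice that every set of $j$ messages has $h$-value $j$. Write $y$ for the set of all $y_a$. The function $\varphi(S)=h(w_S|y)$ is almost entropic, and $\varphi(\{a\})\le1$. The first kind of demand gives $\varphi(S)\ge d$ for every basis, so $\varphi(S)=|S|$ for every independent set $S$. The second kind gives, for a circuit $Q$ and $a\in Q$,
\[
\varphi(Q)=h(w_Q,y\setminus\{y_a\})-N\le|Q|-1=\varphi(Q\setminus\{a\}).
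\]
Given any set $S$ and a maximal independent subset $S'$, each element of $S\setminus S'$ forms a circuit with a part of $S'$. By submodularity, $\varphi(S)=\varphi(S')=\rho(S)$. Hence $\rho$ is almost entropic.

Conversely, suppose that $\rho$ is almost entropic, and take random variables $(f_a)$ whose joint entropies are within $\epsilon$ of $\rho$. Take $\ell$ independent copies of this family. Compress the $\ell$ copies of $f_a$ to a string $f_a'$ of $\lceil\ell(1+2\epsilon)\rceil$ bits, from which they can be recovered with vanishing error probability. By Fano's inequality, $|H(f_S')-\ell\rho(S)|\le\epsilon\ell+o(\ell)$ for all $S$.

Let $x_1,\dots,x_d$ be the strings $f_a'$ of one fixed basis. Let the $y_a$ be uniform strings of the same length, independent of each other and of all $f_a'$. Set $w_a=y_a\oplus f_a'$, and let all other edges copy the input of their tail. The strings of a basis determine every $f_a'$ up to entropy $2\epsilon\ell+o(\ell)$, and the strings of $Q\setminus\{a\}$ determine $f_a'$ to the same accuracy. Therefore the entropy function of the edges, divided by $\ell$, satisfies each condition of Lemma \ref{lem:ent} to within $O(\epsilon)+o(1)$. A limit point as $\ell\to\infty$ and then $\epsilon\to0$ is the required $h$.

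\begin{thebibliography}{99}

\bibitem{FF} L.~R. Ford and D.~R. Fulkerson, ``Maximal flow through a network,'' \emph{Canadian J. Math.}, vol.~8, 1956.

\bibitem{ACLY} R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.

\bibitem{WS} C.-C. Wang and N.~B. Shroff, ``Pairwise intersession network coding on directed networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{SD} S.~Shenvi and B.~K. Dey, ``A simple necessary and sufficient condition for the double unicast problem,'' arXiv:0909.5268.

\bibitem{CLFF} K.~Cai, K.~B. Letaief, P.~Fan, and R.~Feng, ``On the solvability of 2-pair unicast networks: A cut-based characterization,'' arXiv:1007.0465.

\bibitem{SA} I.~Shomorony and A.~S. Avestimehr, ``Two-unicast wireless networks: Characterizing the degrees-of-freedom,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

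\bibitem{WKT} I.-H. Wang, S.~U. Kamath, and D.~N.~C. Tse, ``Two unicast information flows over linear deterministic networks,'' arXiv:1105.6326.

\bibitem{KATW} S.~Kamath, V.~Anantharam, D.~Tse, and C.-C. Wang, ``The two-unicast problem,'' arXiv:1506.01105.

\bibitem{Li} C.~T. Li, ``Undecidability of network coding, conditional information inequalities, and conditional independence implication,'' arXiv:2205.11461.

\bibitem{Yashfe} G.~Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302.

\bibitem{CG} T.~Chan and A.~Grant, ``Dualities between entropy functions and network codes,'' arXiv:0708.4328.

\bibitem{SFCZ} W.~Song, R.~Feng, K.~Cai, and J.~Zhang, ``Network coding for two-unicast with rate (1,2),'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{HR} S.~Huang and A.~Ramamoorthy, ``A note on the multiple unicast capacity of directed acyclic networks,'' arXiv:1101.3285.

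\bibitem{ZCM} W.~Zeng, V.~Cadambe, and M.~M\'edard, ``On the tightness of the generalized network sharing bound for the two-unicast-Z network,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{FC} M.~Fahim and V.~Cadambe, ``Linear network coding for two-unicast-Z networks: A commutative algebraic perspective and fundamental limits,'' arXiv:1705.02704.

\bibitem{EF} E.~Erez and M.~Feder, ``Improving the multicommodity flow rates with network codes for two sources,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~27, 2009.

\bibitem{Maurer} U.~M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.

\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

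\bibitem{ZY} Z.~Zhang and R.~W. Yeung, ``A non-Shannon-type conditional inequality of information quantities,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.

\bibitem{ESG} S.~El Rouayheb, A.~Sprintson, and C.~Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\end{thebibliography}

\end{document}
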